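\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}
\newtheorem*{excont}{Example 1 (Continued)}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}{\frac1n\sum_{t<n}}
\DeclareMathOperator{\supp}{supp}

\title{\textsc{Conservative Learning}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} When there are infinitely many possible signals, a Bayesian with a generic full-support prior fails to learn their distribution (Freedman, 1965). I show that any fixed amount of conservatism repairs this failure. An agent who always keeps weight $\delta\in(0,1)$ on her previous belief learns \emph{every} distribution in the support of \emph{every} prior, in the sense that her beliefs converge to it outside a vanishing fraction of dates. Conversely, among continuous rules that do not depend on how hypotheses are described, no other rule has this property. Without the invariance requirement, every continuous consequentialist procedure still shares the generic failure of Bayes' rule. I also identify the long-run belief under source-dependent conservatism, give an asymptotically sharp bound on the harm done by misspecification, and extend the learning result to networks.

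\section{Introduction}

People often revise their beliefs less than Bayes' rule prescribes \citep{PE66}. \citet{Kovach21} gives this behavior a foundation in conditional preferences. His axiom of Dynamic Conservatism, together with a weak form of Consequentialism, characterizes an expected utility maximizer who responds to evidence $y$ by moving from the belief $\mu$ to
\begin{equation}\label{rule}
\mu^y=\delta\mu+(1-\delta)\B(\mu,y),
\end{equation}
where $\B(\mu,y)$ is the Bayesian posterior. That result says what conservatism is. It leaves open why anyone should update this way. A conservative agent continues to give weight to hypotheses that her evidence has refuted, which looks like a plain mistake.

This paper shows that the apparent mistake is what guarantees learning. Consider an insurer who is learning the distribution of losses. She has many theories that are almost right, but each puts a ceiling on how large a loss can be. She also has an alarmist theory that fits badly and rules nothing out. Record losses refute her good theories one after another. If she is Bayesian, a refuted theory is gone for good, and she may become certain of the alarmist one. \citet{Freedman65} proved that failures of this kind are the generic case. If she is conservative, a record loss costs a good theory only a fixed fraction of its weight. The theory earns this weight back on ordinary days, and records become rare.

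The main result, Theorem \ref{main}, shows that this logic works for every prior and that it singles out rule \eqref{rule}. For any $\delta\in(0,1)$, however small, a conservative agent learns every distribution in the support of her prior. Her beliefs converge to the truth outside a vanishing fraction of dates, and in every finite decision problem her average payoff converges to that of someone who knows the truth. No condition on prior mass, likelihood ratios or dimension is needed. For the converse, I consider all continuous rules under which the revised probability of a claim depends only on the joint distribution of that claim and the evidence. Bayes' rule is one of them. Among these rules, only the conservative ones with a constant $\delta\in(0,1)$ achieve the full-information payoff, even if one asks for it only at generic priors and truths.

The obstacle for the Bayesian is Consequentialism. Theorem \ref{conseq} shows that every continuous procedure that discards refuted hypotheses, and invents no new ones, fails generically. This remains so when a vanishing fraction of dates is ignored: even the time average of the agent's beliefs comes arbitrarily close to certainty in every false hypothesis.

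Three further results describe the reach of conservative learning. If $\delta$ depends on the signal, the agent learns an explicit distortion of the truth (Theorem \ref{source}). If the truth lies outside her model, or the data are dependent, her average forecast error is at most $4+\log(1/\delta)/(1-\delta)$ times that of her best hypotheses (Theorem \ref{bound}). This factor is asymptotically exact as $\delta\to0$. Finally, listening to others can take the place of conservatism: in the network model of \citet{JMST12}, everyone learns any truth that lies in the support of one agent's prior (Theorem \ref{network}).

\subsection{Outline and Related Literature}

Section \ref{s:model} describes the learning problem, and Section \ref{s:found} contains the characterization and the impossibility result. Source dependence is treated in Section \ref{s:source}, the degree of conservatism in Section \ref{s:degree}, and networks in Section \ref{s:network}. Proofs are collected in the appendix.

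Rule \eqref{rule} has foundations in \citet{Epstein06}, \citet{ENS08} and \citet{Kovach21}, and \citet{NY26} derive related behavior from limited trust. The closest learning result is that of \citet{ENS10}. They show that an underreacting agent eventually forecasts correctly if the true parameter has positive prior probability, a case in which a Bayesian also learns. \citet{BFR25} and \citet{Massari26} show that underreaction can outperform Bayes' rule when the model is wrong and a mixture of hypotheses fits better than any single one. The advantage found here has a different source. It is present when the prior has full support, so that the model is not wrong at all.

The Bayesian benchmark is classical. A Bayesian learns almost every distribution according to her own prior \citep{Doob49}, and every distribution whose Kullback--Leibler neighborhoods have positive prior probability \citep{Schwartz65}. Particular priors are consistent everywhere, but membership in the support is not enough in general \citep{Freedman63,Freedman65,DF86}. \citet{Feldman91} and \citet{Belot13} discuss the economic and philosophical consequences. The proof of Theorem \ref{conseq} follows Freedman's category argument; my contribution there is to isolate how little it uses. Averaging over dates has precedents in \citet{Barron87} and \citet{LS96}.

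Rule \eqref{rule} is also studied outside economics. With $\delta$ tending to one over time it is the predictive recursion of \citet{Newton02}, which \citet{TMG09} prove consistent under compactness and likelihood ratio conditions. With fixed $\delta$ it is the Soft-Bayes algorithm of \citet{OLL17}. I use the concavity step behind their logarithmic regret bound. That bound alone is silent in the insurer's problem, where every good theory eventually has infinite logarithmic loss. Averaging two densities to control a log likelihood ratio is a device familiar from \citet{vdG93}. \citet{BB20} obtain Hellinger guarantees for a posterior built from robust tests. So it is known that specially designed procedures can avoid Schwartz's condition. The new points are that ordinary conservative updating does so, and that it is the only continuous, description-invariant rule that does.

\section{Model and Setup}\label{s:model}

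The set of signals is $Y=\{1,2,\ldots\}$. A \emph{hypothesis} is a distribution $\theta$ on $Y$. The set $\Theta=\Delta(Y)$ of hypotheses is a Polish space under the total variation distance $\|\theta-\theta'\|=\frac12\sum_y|\theta(y)-\theta'(y)|$. I also use the squared Hellinger distance $H^2(\theta,\theta')=\sum_y(\sqrt{\theta(y)}-\sqrt{\theta'(y)})^2$, which satisfies
\[\|\theta-\theta'\|^2\le H^2(\theta,\theta')\le 2\|\theta-\theta'\|.\]
A \emph{claim} is a Borel subset of $\Theta$. A \emph{belief} is an element $\mu$ of $\Delta(\Theta)$, which carries the weak topology. The belief $\mu$ yields the \emph{forecast} $m_\mu=\int\theta\,\mu(d\theta)$. When $m_\mu(y)>0$, the Bayesian posterior is $\B(\mu,y)(d\theta)=\theta(y)\mu(d\theta)/m_\mu(y)$.

An \emph{updating rule} assigns a belief $\mu^y$ to every belief $\mu$ and signal $y$. Signals that the agent considers impossible are ignored: $\mu^y=\B(\mu,y)=\mu$ if $m_\mu(y)=0$.

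\begin{definition}
A rule is \textbf{conservative with index} $\delta\in[0,1]$ if \eqref{rule} holds for all $\mu$ and $y$.\footnote{This is the marginal on $\Theta$ of the rule in \citet{Kovach21}, applied to the state space $\Theta\times Y$ and the event $\Theta\times\{y\}$.}
\end{definition}

Signals $y_1,y_2,\ldots$ are drawn independently from a true distribution $p\in\Theta$. Starting from a prior $\mu_0=\mu$, the agent holds the beliefs $\mu_{t+1}=(\mu_t)^{y_{t+1}}$. Write $m_t$ for the forecast of $\mu_t$ and $\bar\mu_n=\avg\mu_t$ for the average belief.

\begin{definition}
The agent \textbf{learns} $p$ from $\mu$ if $\avg\int\|\theta-p\|\,\mu_t(d\theta)\to0$ almost surely.
\end{definition}

Equivalently, $\bar\mu_n$ converges almost surely to the point mass at $p$. Equivalently again, $\mu_t$ almost surely converges to that point mass along a set of dates of density one. Proposition \ref{dates} explains why exceptional dates must be allowed.

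Learning has a counterpart in payoffs. A \emph{decision problem} is a finite set $D$ of acts $f:Y\to[0,1]$, with values in utils. At date $t$ the agent chooses $f_t\in D$ to maximize $m_t\cdot f=\sum_y m_t(y)f(y)$, breaking ties in a fixed order.

\begin{definition}
The agent is \textbf{asymptotically optimal} at $(\mu,p)$ if, in every decision problem, $\avg f_t(y_{t+1})\to\max_{f\in D}p\cdot f$ almost surely.
\end{definition}

A property holds for \emph{generic} $(\mu,p)$ if it holds on a dense $G_\delta$ subset of $\Delta(\Theta)\times\Theta$. For instance, a generic prior has full support, because $\{\mu:\mu(O)>0\}$ is open and dense for each nonempty open $O\subseteq\Theta$.

\begin{example}
Here is the insurer's problem, in a form patterned on \citet{Freedman63}. The true distribution of losses is $p(y)=2^{-y}$. The theory with ceiling $k$ is $\theta_k=p(\,\cdot\mid y\le k)$, and the alarmist theory is $q(y)=\frac12(2/3)^y$. The prior gives $q$ some probability in $(0,1)$ and divides the rest among the $\theta_k$ in proportion to $\exp(-4^k)$. Since $\theta_k\to p$, the truth is in its support.

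Let $M_t$ be the largest of the first $t$ losses. Because $\theta_k\le3q$, a Bayesian's odds against $q$ are at most a constant times $3^t\exp(-4^{M_t})$. The probability that $2^{M_t}\le t^{2/3}$ is at most $\exp(-t^{1/3})$, so almost surely $4^{M_t}>t^{4/3}$ for all large $t$, and these odds vanish. The Bayesian becomes certain that the mean loss is $3$, while the average of the losses she has paid converges to $2$.
\end{example}

\section{Learning Foundations}\label{s:found}

I begin with two requirements that hold for every conservative rule, including Bayes' rule.

\begin{axiom}[Continuity]
For each $y$, the map $\mu\mapsto\mu^y$ is continuous on $\{\mu:m_\mu(y)>0\}$.
\end{axiom}

\begin{axiom}[Description Invariance]
For all beliefs $\mu,\nu$, claims $E,F$ and signals $y$, if
\[\mu(E)=\nu(F),\qquad m_\mu(y)=m_\nu(y),\qquad \int_E\theta(y)\,\mu(d\theta)=\int_F\theta(y)\,\nu(d\theta),\]
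then $\mu^y(E)=\nu^y(F)$.
\end{axiom}

The three equalities say that the two claims have the same joint distribution with the event that $y$ occurs. Before the signal, bets on the claims are therefore worth the same, whether they are unconditional or conditional on $y$. The axiom asks that they still be worth the same after $y$. In particular, it does not matter whether a claim is presented as one hypothesis or as a union of many. The axiom lets the agent's reaction depend on which signal she sees and on how surprising it is. It thus allows the good news--bad news effect, confirmation bias, and even movement against the evidence.

\begin{theorem}\label{main}
Suppose an updating rule satisfies Continuity and Description Invariance. The following are equivalent:
\begin{itemize}
\item[(i)] From every prior $\mu$, the agent learns every $p\in\supp\mu$.
\item[(ii)] The agent is asymptotically optimal at generic $(\mu,p)$.
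\item[(iii)] The rule is conservative with an index $\delta\in(0,1)$.
\end{itemize}
\end{theorem}

A conservative agent never puts weight outside the support of her prior, so the distributions that she learns are exactly those in the support. In the other direction, condition (ii) concerns only payoffs. Given the two axioms, it yields the constant-index representation of \citet{Kovach21} and excludes its Bayesian endpoint.\footnote{Some axiom like Description Invariance is needed for uniqueness. The rule $\mu^y(d\theta)\propto\exp(2\theta(y)-\sum_x\theta(x)^2)\mu(d\theta)$ concentrates on the hypotheses nearest to the empirical distribution and satisfies (i). It revises beliefs even when all hypotheses give the observed signal the same likelihood.}

Sufficiency rests on one inequality. Let
\[\kappa(\delta)=4+\frac{\log(1/\delta)}{1-\delta}.\]
Lemma \ref{onestep} shows that for every truth $p$, hypothesis $\theta$ and strictly positive forecast $m$,
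\begin{equation}\label{key}
\sum_y p(y)\log\Big(\delta+(1-\delta)\frac{\theta(y)}{m(y)}\Big)\ \ge\ (1-\delta)\big[H^2(p,m)-\kappa(\delta)H^2(p,\theta)\big].
\end{equation}
The left side is the expected growth of the log weight on $\theta$. For a Bayesian it can be $-\infty$ however close $\theta$ is to $p$. For a conservative agent it is positive whenever $\theta$ is sufficiently more accurate than her forecast. The probability of a neighborhood of $p$ cannot grow forever, so her forecast must be accurate at most dates. Her belief must then be concentrated, since otherwise each signal would move her forecast.

For necessity, Description Invariance implies that \eqref{rule} holds with a weight, possibly above one, that depends only on the signal and its probability. If the weight is not constant, an agent whose forecast is correct reacts more to one signal than to another. A false hypothesis that slightly exaggerates the first signal then gains weight exponentially, and this destroys the correct forecast.

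\begin{excont}
With any $\delta\in(0,1)$, the insurer learns $p$. She does so although she gives $p$ itself probability zero at every date, and although each of her good theories is eventually refuted.
\end{excont}

\begin{remark}
\citet{Kovach21} notes the difficulty of capturing over-inference with conditional preferences. Lemma \ref{form} gives one reason. Description Invariance alone implies that no claim is moved beyond its Bayesian posterior, so any model of over-inference must be sensitive to how hypotheses are described.
\end{remark}

\subsection{The Role of Consequentialism}

The next result drops Description Invariance and lets the agent use the entire history. Let $\PP$ be the set of priors under which every finite history $h=(y_1,\ldots,y_t)$ has positive probability. It is a dense $G_\delta$ set that contains all priors with full support. A \emph{procedure} assigns a belief $\mu^h$ to each $\mu\in\PP$ and each history $h$, and $\mu_t$ now denotes the belief after the first $t$ signals. The procedure is \emph{continuous} if $\mu\mapsto\mu^h$ is continuous on $\PP$ for every $h$.

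\begin{axiom}[Consequentialism]
If $\mu\in\PP$ has finite support and $h=(y_1,\ldots,y_t)$, then $\mu^h$ gives probability one to $\{\theta\in\supp\mu:\theta(y_1)\cdots\theta(y_t)>0\}$.
\end{axiom}

This version of the axiom says that hypotheses excluded by the evidence or by the prior have no bearing on choice.

\begin{theorem}\label{conseq}
Suppose a continuous procedure satisfies Consequentialism. Then for generic $(\mu,p)$, the prior has full support and, almost surely,
\[\limsup_{n\to\infty}\bar\mu_n(O)=1\quad\text{for every nonempty open }O\subseteq\Theta.\]
At such pairs the agent neither learns nor is asymptotically optimal.
\end{theorem}

The theorem covers every procedure of the form $\mu^h(d\theta)\propto\prod_s\theta(y_s)^{\beta_s}\mu(d\theta)$, where the exponents $\beta_s>0$ may depend on the history. With $\beta_s<1$ this is the model of underreaction associated with \citet{Grether80}. Two standard descriptions of the same laboratory finding therefore have opposite long-run consequences.

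\subsection{Exceptional Dates}

Let $K(p,\theta)=\sum_yp(y)\log(p(y)/\theta(y))$ denote the Kullback--Leibler divergence.

\begin{proposition}\label{dates}
Suppose the rule is conservative with index $\delta\in(0,1)$.
\begin{itemize}
\item[(i)] If $\mu(\{\theta:K(p,\theta)<\epsilon\})>0$ for all $\epsilon>0$, then $\int\|\theta-p\|\,\mu_t(d\theta)\to0$ almost surely.
\item[(ii)] For generic $(\mu,p)$, almost surely, $\limsup_t\mu_t(O)\ge1-\delta$ for every nonempty open $O\subseteq\Theta$.
\end{itemize}
\end{proposition}

The hypothesis of (i) is Schwartz's condition. Where it guarantees that a Bayesian learns, a conservative agent learns too, with no exceptional dates. Part (ii) shows that exceptional dates cannot be removed in general. Together with Theorem \ref{main}, it implies that no continuous, description-invariant rule converges to the truth along all dates from every full-support prior.

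\section{Source Dependence and Long-Run Beliefs}\label{s:source}

\citet{Kovach21} obtains several biases by letting the weight depend on the information received. Accordingly, suppose that
\begin{equation}\label{sourcerule}
\mu^y=\delta(y)\mu+(1-\delta(y))\B(\mu,y)
\end{equation}
for some function $\delta:Y\to[0,1]$. \citet{ENS10} show by example that weights which depend on the current signal can prevent learning. The next result says what is learned instead.

\begin{theorem}\label{source}
Suppose the agent follows \eqref{sourcerule}, with $\inf_y\delta(y)>0$ and $\sum_y(1-\delta(y))p(y)>0$. Let
\[p^*(y)=\frac{(1-\delta(y))p(y)}{\sum_x(1-\delta(x))p(x)}.\]
If $p^*\in\supp\mu$, then $\avg\int\|\theta-p^*\|\,\mu_t(d\theta)\to0$ almost surely.
\end{theorem}

Only the relative responsiveness to different signals matters in the long run. The limit has the same form as in the selective memory model of \citet{FLS24}, with $1-\delta(y)$ in the role of the probability of recalling $y$.

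\begin{example}[Good news--bad news]
An agent with a full-support prior succeeds at a task half of the time. She keeps weight $1/2$ on her previous belief after a success and weight $3/4$ after a failure. At almost all dates she is then nearly certain that her success rate is $2/3$.
\end{example}

\section{Degrees of Conservatism}\label{s:degree}

\subsection{A Forecasting Guarantee}

Inequality \eqref{key} does not need discrete signals, independence or a correct model. In this subsection, $Y$ is any measurable space with a $\sigma$-finite measure, and $H^2$ is defined from densities with respect to that measure. Signals are adapted to a filtration $(\HH_t)$, and $y_{t+1}$ has conditional density $p_t$ given $\HH_t$. Hypotheses form an arbitrary measurable space with prior $\mu$. Hypothesis $\theta$ predicts the density $q_t^\theta$. Both $p_t$ and $q_t^\theta$ are jointly measurable in their arguments and in the information $\HH_t$, which may include the agent's own actions. She forecasts $m_t=\int q_t^\theta\,\mu_t(d\theta)$ and applies \eqref{rule} with the likelihood $q_t^\theta(y_{t+1})$.

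\begin{theorem}\label{bound}
Suppose the agent is conservative with index $\delta\in(0,1)$.
\begin{itemize}
\item[(i)] Almost surely, for $\mu$-almost every $\theta$,
\[\limsup_{n\to\infty}\avg\big[H^2(p_t,m_t)-\kappa(\delta)H^2(p_t,q^\theta_t)\big]\le0.\]
\item[(ii)] For every $n$ and every set of hypotheses $U$ with $\mu(U)>0$,
\[\E\sum_{t<n}H^2(p_t,m_t)\le\kappa(\delta)\sup_{\theta\in U}\E\sum_{t<n}H^2(p_t,q_t^\theta)+\frac{1}{1-\delta}\log\frac1{\mu(U)}.\]
\end{itemize}
\end{theorem}

In the setting of Section \ref{s:model}, part (i) gives
\begin{equation}\label{robust}
\limsup_{n\to\infty}\avg H^2(p,m_t)\le\kappa(\delta)\inf_{\theta\in\supp\mu}H^2(p,\theta)\quad\text{almost surely.}
\end{equation}
A nearly correct model therefore produces nearly correct forecasts. Part (ii) displays the tradeoff in choosing $\delta$. Conservatism multiplies the usual learning term by $1/(1-\delta)$, and in return it limits the amplification of model error to $\kappa(\delta)$. For $\delta=1/20$, the first factor is below $1.06$ and the second is below $7.2$.

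\subsection{How Much Conservatism Is Needed}

Consider an agent whose beliefs stay on two hypotheses $\theta$ and $\theta'$. Call her \emph{$\delta$-responsive} if each signal $y$ with $\theta'(y)>0$ multiplies her odds of $\theta$ against $\theta'$ by at most $\max\{1,\theta(y)/\theta'(y)\}$, and by at most $\delta$ when $\theta(y)=0$. She does not over-infer in favor of $\theta$, and she penalizes it by a factor $\delta$ or more severely when it is refuted. A conservative agent with index $\delta$ is $\delta$-responsive, since her multiplier is
\begin{equation}\label{odds}
\frac{\delta m_t(y)+(1-\delta)\theta(y)}{\delta m_t(y)+(1-\delta)\theta'(y)}
\end{equation}
and $m_t(y)\le\theta'(y)$ when $\theta(y)=0$.

\begin{proposition}\label{sharp}
Let $0<\delta<1/e$ and $k<(\sqrt{\log(1/\delta)}-1)^2$. There are distributions $p,\theta,\theta'$ such that, from any prior with support $\{\theta,\theta'\}$, every $\delta$-responsive agent has $\lim_tH^2(p,m_t)>kH^2(p,\theta)$ almost surely.
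\end{proposition}

Hence the best factor in \eqref{robust} is $(1+o(1))\log(1/\delta)$ as $\delta\to0$, and no other $\delta$-responsive way of updating improves on it asymptotically. For a Bayesian there is no finite factor. It also matters that conservatism persists.

\begin{proposition}\label{fade}
Suppose the agent applies \eqref{rule} at date $t$ with a deterministic weight $\delta_t\in[0,1]$, and $\delta_t\to0$. Then the conclusion of Theorem \ref{conseq} holds.
\end{proposition}

\section{Multiple Agents}\label{s:network}

In the model of \citet{JMST12}, each agent applies Bayes' rule to her own signal and averages the result with her neighbors' beliefs. There are $N\ge2$ agents, and a hypothesis is now a profile $\theta=(\theta_1,\ldots,\theta_N)\in\Theta^N$. Signal profiles are i.i.d.\ over time and may be correlated across agents. Agent $i$'s signal $y_{i,t}\in\{1,2,\ldots\}$ has distribution $p_i$. Beliefs evolve according to
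\begin{equation}\label{netrule}
\mu_{i,t+1}=a_{ii}\B_i(\mu_{i,t},y_{i,t+1})+\sum_{j\ne i}a_{ij}\mu_{j,t},
\end{equation}
where $\B_i$ uses the likelihood $\theta_i(y_{i,t+1})$ and $A=(a_{ij})$ is a stochastic matrix.

\begin{theorem}\label{network}
Suppose $A$ is irreducible and $a_{ii}>0$ for every $i$. If $(p_1,\ldots,p_N)$ is in the support of at least one agent's prior, then for all agents $i$ and $j$,
\[\avg\int\|\theta_i-p_i\|\,\mu_{j,t}(d\theta)\to0\quad\text{almost surely.}\]
\end{theorem}

\citet{JMST12} prove convergence along all dates when there are finitely many hypotheses and someone gives the true one positive probability. Theorem \ref{network} allows exceptional dates and removes both restrictions. Each agent would generically fail to learn on her own. In the network, a good hypothesis that she has just discarded is handed back to her by her neighbors.

\appendix
\section{Proofs}

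\subsection{Preliminary Results}

Write $\E_t$ for expectation given the information at date $t$. I use the following form of the martingale strong law: if $(Z_t)$ is adapted and uniformly bounded, then
\begin{equation}\label{lln}
\avg(Z_{t+1}-\E_tZ_{t+1})\to0\quad\text{almost surely.}
\end{equation}
I also use the identity $\|\theta-\pi\|=\sum_y(\pi(y)-\theta(y))^+$. By dominated convergence it implies, for any beliefs $\nu_n$ and any $\pi\in\Theta$,
\begin{equation}\label{coord}
\int(\pi(y)-\theta(y))^+\nu_n(d\theta)\to0\ \text{ for all }y\quad\Longrightarrow\quad\int\|\theta-\pi\|\,\nu_n(d\theta)\to0.
\end{equation}

For the first two lemmas, fix $\delta_0\in(0,1)$. Put $\Lambda=\log(1/\delta_0)/(1-\delta_0)$ and $\kappa=\kappa(\delta_0)=\Lambda+4$, and define
\[w(a,b)=\max\big\{-\Lambda,\ 1+b-2\sqrt a-\kappa(1-\sqrt b)^2\big\},\qquad a,b\ge0.\]
Since $\kappa>1$, the function $w$ is bounded and $w(0,0)<0$.

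\begin{lemma}\label{onestep}
\emph{(i)} If $0\le\gamma\le1-\delta_0$, $a>0$ and $b\ge0$, then $\log(1-\gamma+\gamma b/a)\ge\gamma w(a,b)$.

\emph{(ii)} For probability densities $\pi,m,q$,
\[\int_{\pi>0}\pi\,w(m/\pi,q/\pi)\ge H^2(\pi,m)-\kappa H^2(\pi,q).\]
\end{lemma}

\begin{proof}
(i) Let $\psi(s)=1+s^2-\kappa(1-s)^2$ and $s_0=e^{-1-\Lambda/2}$. I first show that
\begin{equation}\label{psi}
\psi(s)\le2+2\log s\qquad\text{for }s\ge s_0.
\end{equation}
This is a pointwise version of a standard comparison of Kullback--Leibler and Hellinger distances \citep[see][]{BM98}. It is equivalent to $2(s-1-\log s)\le(\kappa-1)(1-s)^2$. For $s\ge1$ the left side is at most $(1-s)^2$. For $s=1-u\in[s_0,1)$ it equals
\[u^2+2\sum_{k\ge3}\frac{u^k}{k}\le u^2\Big(1+2\log\frac1s\Big)\le(\Lambda+3)u^2.\]
This proves \eqref{psi}.

Now take $\gamma>0$, the case $\gamma=0$ being trivial. Let $\ell=\gamma^{-1}\log(1-\gamma+\gamma b/a)$ and $s=\sqrt b$. Since $\gamma^{-1}\log(1-\gamma)$ is decreasing in $\gamma$, we have $\ell\ge-\Lambda$. If $s<s_0$, then $\psi(s)\le\psi(s_0)\le-\Lambda$, so $w(a,b)=-\Lambda\le\ell$. If $s\ge s_0$, concavity of the logarithm, the bound $\log a\le2\sqrt a-2$ and \eqref{psi} give
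\[\ell\ge\log(b/a)\ge2\log s+2-2\sqrt a\ge\psi(s)-2\sqrt a,\]
and again $\ell\ge w(a,b)$.

(ii) Where $\pi>0$, the integrand is at least $g=\pi+q-2\sqrt{\pi m}-\kappa(\sqrt\pi-\sqrt q)^2$. Where $\pi=0$, we have $g=(1-\kappa)q\le0$. So the integral is at least $\int g=H^2(\pi,m)-\kappa H^2(\pi,q)$.
\end{proof}

The next lemma is set in the general environment of Section \ref{s:degree} and allows source dependence.

\begin{lemma}\label{growth}
Suppose the weight on the Bayesian posterior after signal $y$ is $\gamma(y)$, where $\gamma:Y\to[0,1-\delta_0]$ is measurable. Suppose $\bar\gamma_t=\int\gamma p_t>0$, and let $\pi_t=\gamma p_t/\bar\gamma_t$ and
\[S_n(\theta)=\sum_{t<n}\bar\gamma_t\big[H^2(\pi_t,m_t)-\kappa H^2(\pi_t,q_t^\theta)\big].\]
\emph{(i)} Almost surely, $\limsup_nS_n(\theta)/n\le0$ for $\mu$-almost every $\theta$.

\noindent\emph{(ii)} If $\mu(U)>0$, then $\int\E S_n(\theta)\,\mu(d\theta\mid U)\le\log(1/\mu(U))$.
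\end{lemma}

\begin{proof}
The belief $\mu_n$ has the strictly positive density
\[L_n(\theta)=\prod_{t<n}\Big(1-\gamma(y_{t+1})+\gamma(y_{t+1})\frac{q_t^\theta(y_{t+1})}{m_t(y_{t+1})}\Big)\]
with respect to $\mu$, where a factor is read as $1$ if $m_t(y_{t+1})=0$. Since $\int\sum_{n\ge1} n^{-2}L_n\,d\mu<\infty$, along almost every path
\begin{equation}\label{subexp}
\limsup_n\tfrac1n\log L_n(\theta)\le0\quad\text{for $\mu$-almost every }\theta.
\end{equation}

With $y=y_{t+1}$, define
\[W_{t+1}(\theta)=\gamma(y)\,w\Big(\frac{m_t(y)}{\pi_t(y)},\frac{q_t^\theta(y)}{\pi_t(y)}\Big)\]
if $\pi_t(y)>0$, and $W_{t+1}(\theta)=0$ otherwise. I claim that, almost surely, for $\mu$-almost every $\theta$ and all $n$,
\begin{equation}\label{LW}
\log L_n(\theta)\ge\sum_{t<n}W_{t+1}(\theta).
\end{equation}
Compare the terms at date $t$. Almost surely $p_t(y)>0$, so if $\pi_t(y)=0$ then $\gamma(y)=0$ and both terms vanish. If $\pi_t(y)>0$ and $m_t(y)>0$, apply Lemma \ref{onestep}(i). If $\pi_t(y)>0$ and $m_t(y)=0$, then $q_t^\theta(y)=0$ for $\mu$-almost every $\theta$, and $w(0,0)<0$. This proves \eqref{LW}.

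The variables $W_{t+1}(\theta)$ are uniformly bounded. Since $\gamma p_t=\bar\gamma_t\pi_t$, Lemma \ref{onestep}(ii) gives $\sum_{t<n}\E_tW_{t+1}(\theta)\ge S_n(\theta)$. Here $\E_t$ is integration against $p_t$, so all terms are jointly measurable. By Fubini's theorem, almost surely \eqref{lln} holds for $W(\theta)$ at $\mu$-almost every $\theta$. Combining this with \eqref{subexp} and \eqref{LW} proves (i).

By Jensen's inequality, $\int\log L_n\,d\mu(\cdot\mid U)\le\log(\mu_n(U)/\mu(U))\le\log(1/\mu(U))$. Integrating \eqref{LW} against $\mu(\cdot\mid U)$ and taking expectations proves (ii).
\end{proof}

The remaining lemmas are set in the model of Section \ref{s:model}.

\begin{lemma}\label{variance}
Let $\mu$ be a belief with forecast $m$. Fix a signal $x$, and let $\beta(y)=\int\theta(x)\,\B(\mu,y)(d\theta)$. For every $\pi\in\Theta$ and $b\in\R$,
\[\int(\theta(x)-\pi(x))^2\mu(d\theta)\le2\|m-\pi\|+\sum_y\pi(y)|\beta(y)-b|.\]
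\end{lemma}

\begin{proof}
As $\beta$ takes values in $[0,1]$, it suffices to treat $b\in[0,1]$. We have $m(x)\beta(x)=\int\theta(x)^2d\mu$ and $\sum_ym(y)\beta(y)=m(x)$. Hence the variance of $\theta(x)$ under $\mu$ equals
\begin{align*}
\sum_ym(y)\big(1_{\{y=x\}}-m(x)\big)\big(\beta(y)-b\big)&\le\sum_ym(y)|\beta(y)-b|\\
&\le\|m-\pi\|+\sum_y\pi(y)|\beta(y)-b|.
\end{align*}
Now add $(m(x)-\pi(x))^2\le\|m-\pi\|$.
\end{proof}

\begin{lemma}\label{payoff}
Under any rule or procedure, the agent is asymptotically optimal at $(\mu,p)$ if and only if $\avg\|m_t-p\|\to0$ almost surely. In particular, learning implies asymptotic optimality.
\end{lemma}

\begin{proof}
By \eqref{lln}, optimality means that the average of the nonnegative losses $\max_{f\in D}p\cdot f-p\cdot f_t$ vanishes. Each loss is at most $2\|m_t-p\|$, which gives one direction. Conversely, for rational $\eta\in(0,p(y))$, let $D$ consist of the indicator of $y$ and the constant act $p(y)-\eta$. The agent loses $\eta$ whenever $m_t(y)<p(y)-\eta$, so these dates have density zero. Thus $\avg(p(y)-m_t(y))^+\to0$ for every $y$, and dominated convergence gives the claim. The last statement follows from $\|m_t-p\|\le\int\|\theta-p\|\,d\mu_t$.
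\end{proof}

\begin{lemma}\label{baire}
Let $V_n:\PP\times\Theta\times Y^n\to\R$ be lower semicontinuous in $(\mu,p)$ for each history, and let $c\in\R$. The set of $(\mu,p)\in\PP\times\Theta$ such that, almost surely under $p$, $V_n>c$ for infinitely many $n$ is a $G_\delta$ set.
\end{lemma}

\begin{proof}
For $k\le l$, the probability that $V_n>c$ for some $n\in\{k,\ldots,l\}$ is
\[\sum_{y_1,\ldots,y_l}p(y_1)\cdots p(y_l)\,1\big\{\max_{k\le n\le l}V_n(\mu,p,y_1,\ldots,y_n)>c\big\}.\]
This is a sum of nonnegative lower semicontinuous functions of $(\mu,p)$. Its supremum $\phi_k$ over $l$ is therefore lower semicontinuous. The set in question is $\bigcap_{k,j}\{\phi_k>1-1/j\}$.
\end{proof}

The last lemma uses an additivity argument like those of \citet{McConway81} for opinion pools and \citet{HvF84} for Jeffrey's rule.

\begin{lemma}\label{form}
Suppose a rule satisfies Description Invariance. If $m_\mu(y)=1$, then $\mu^y=\mu$. There are functions $\alpha_y:(0,1)\to[0,1]$ such that, whenever $r=m_\mu(y)\in(0,1)$, the density of $\mu^y$ with respect to $\mu$ is
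\begin{equation}\label{jeffrey}
\alpha_y(r)\frac{\theta(y)}{r}+(1-\alpha_y(r))\frac{1-\theta(y)}{1-r}=1+\gamma_y(r)\Big(\frac{\theta(y)}r-1\Big),
\end{equation}
where $\gamma_y(r)=(\alpha_y(r)-r)/(1-r)\in[-r/(1-r),1]$. If the rule also satisfies Continuity, then each $\gamma_y$ is continuous, the rule maps $\PP$ into $\PP$, and iterating it gives a continuous procedure.
\end{lemma}

\begin{proof}
Let $e_y\in\Theta$ be the point mass at $y$. If $m_\mu(y)=1$, then $\mu(\{e_y\})=1$, and the axiom gives $\mu^y(\{e_y\})=\mu^y(\Theta)=1$.

Fix $y$ and $r\in(0,1)$. By the axiom, for beliefs with $m_\mu(y)=r$ we can write $\mu^y(E)=\Phi(a,b)$, where
\[a=\frac1r\int_E\theta(y)\,d\mu,\qquad b=\frac1{1-r}\int_E(1-\theta(y))\,d\mu.\]
Clearly $\Phi(0,0)=0$ and $\Phi(1,1)=1$. Let $v_i=(a_i,b_i)$ be finitely many nonzero points of $[0,1]^2$ with sum $\one=(1,1)$, at most one of which has $b_i=0$. Choose distinct signals $z_i\ne y$. Put mass $ra_i+(1-r)b_i$ on the hypothesis that gives probability $ra_i/(ra_i+(1-r)b_i)$ to $y$ and the rest to $z_i$. These hypotheses are distinct, and a partition of $\Theta$ with one of them in each cell realizes the points $v_i$. Therefore $\Phi$ is defined on all of $[0,1]^2$ and
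\begin{equation}\label{sumone}
\textstyle\sum_i\Phi(v_i)=1.
\end{equation}

Comparing the lists $(v,v',\one-v-v')$ and $(v+v',\one-v-v')$ shows that $\Phi(v+v')=\Phi(v)+\Phi(v')$ whenever $v,v',v+v'\in(0,1)^2$. The formula $n\Phi(v/n)$, for large integers $n$, extends $\Phi$ from $(0,1)^2$ to a nonnegative additive function on $(0,\infty)^2$, and such a function is linear. With \eqref{sumone}, this gives $\Phi(a,b)=\alpha a+(1-\alpha)b$ on $(0,1)^2$ for some $\alpha\in[0,1]$. Applying \eqref{sumone} to $(v,(\one-v)/2,(\one-v)/2)$ extends this formula first to $[0,1)^2$ and then to all points with $b<1$. Applying it to $(v,\one-v)$ covers $b=1$. This proves \eqref{jeffrey}.

For the last statement, fix $z\neq y$. The belief with masses $r$ and $1-r$ on $e_y$ and $e_z$ is updated after $y$ to masses $\alpha_y(r)$ and $1-\alpha_y(r)$. So Continuity makes $\alpha_y$, and hence $\gamma_y$, continuous. If $\mu\in\PP$ and $h$ is any history, the hypotheses giving positive probability to $(h,y,z)$ have positive $\mu$-measure, and \eqref{jeffrey} is positive on them. Hence $\mu^y\in\PP$, and $\mu\mapsto\mu^h$ is a composition of continuous maps on $\PP$.
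\end{proof}

\subsection{Proof of Theorem \ref{main}}

The argument uses Theorems \ref{conseq} and \ref{source}, whose proofs rely only on the preliminary results.

\begin{proof}
That (iii) implies (i) is the case of Theorem \ref{source} with constant $\delta$, for which $p^*=p$. That (i) implies (ii) follows from Lemma \ref{payoff}, because a generic prior has full support. Assume (ii), and let $\gamma_y$ be given by Lemma \ref{form}. The first two steps show that
\begin{equation}\label{equal}
\gamma_y(r)=\gamma_z(s)\quad\text{whenever }y\ne z,\ r,s>0\text{ and }r+s<1.
\end{equation}
Suppose instead that $\gamma_y(r)>\gamma_z(s)$ for some such $y,z,r,s$.

\medskip\noindent\textbf{Step 1: Accurate forecasts make a false hypothesis grow.} For $\eta\in(0,s)$ and a truth $p$ with $p(z)>\eta$, let $q=p+\eta(e_y-e_z)$. For a strictly positive forecast $m$ and a signal $x$, put
\[R_x=1+\gamma_x(m(x))\Big(\frac{q(x)}{m(x)}-1\Big),\qquad Z_x=\min\{\log R_x,1\}.\]
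Signal $x$ multiplies the probability of $q$ by $R_x$. When $p(y)=m(y)=r$ and $p(z)=m(z)=s$,
\[p(y)Z_y+p(z)Z_z=\eta\big(\gamma_y(r)-\gamma_z(s)\big)+O(\eta^2).\]
Fix $\eta$ so that this quantity is positive, and call it $2c$. By continuity there is $\rho>0$, with $2\rho<\min\{r,s-\eta\}$, such that $p(y)Z_y+p(z)Z_z\ge c$ whenever $\|m-p\|\le\rho$ and $p$ lies in the nonempty open set
\[Q=\{p:|p(y)-r|<\rho,\ |p(z)-s|<\rho\}.\]

Let $p\in Q$. Then $q(y),q(z)>\rho$, so $p(x)\le q(x)/\rho$ and $1-q(x)\ge\rho$ for every $x$. By \eqref{jeffrey},
\begin{equation}\label{Rlow}
R_x\ge\min\Big\{\frac{q(x)}{m(x)},\frac{1-q(x)}{1-m(x)}\Big\}.
\end{equation}
Since $\log u\ge1-1/u$, it follows that $p(x)Z_x\ge-|m(x)-q(x)|/\rho$ whenever $p(x)>0$. Thus $\sum_xp(x)Z_x\ge-2/\rho$ always. Because $q=p$ off $\{y,z\}$, the same sum is at least $c-2\|m-p\|/\rho$ when $\|m-p\|\le\rho$. With $C=(c+2/\rho)/\rho$, the two bounds give
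\begin{equation}\label{invade}
\sum_xp(x)Z_x\ge c-C\|m-p\|\quad\text{for all $p\in Q$ and all strictly positive $m$.}
\end{equation}

\noindent\textbf{Step 2: This contradicts (ii).} Suppose $p\in Q$ has finite support and $\mu\in\PP$ has an atom at the corresponding $q$. Such pairs are dense in $\Delta(\Theta)\times Q$. Beliefs remain in $\PP$, so forecasts are strictly positive. By \eqref{Rlow}, $R_x\ge\min\{q(x),1-q(x)\}$, so the realized values of $Z$ are uniformly bounded. Their sum over the first $n$ dates is at most $\log(\mu_n(\{q\})/\mu(\{q\}))\le-\log\mu(\{q\})$. By \eqref{lln} and \eqref{invade},
\[\liminf_n\avg\|m_t-p\|\ge c/C\quad\text{almost surely.}\]
The constant $c/C$ does not depend on the pair. Apply Lemma \ref{baire} to $V_n=\avg\|m_t-p\|$ with threshold $c/(2C)$. By Lemma \ref{payoff}, asymptotic optimality fails on a dense $G_\delta$ subset of the open set $\Delta(\Theta)\times Q$. By Baire's theorem this contradicts (ii), and \eqref{equal} follows.

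\medskip\noindent\textbf{Step 3: The index is constant and interior.} Any two pairs $(y,r)$ and $(y',r')$ can be compared through \eqref{equal} with a pair $(z,s)$ in which $z\notin\{y,y'\}$ and $s$ is small. So $\gamma_y(r)$ is a constant $\gamma\le1$. Letting $r\to0$ in $\gamma\ge-r/(1-r)$ gives $\gamma\ge0$. The rule is therefore conservative with index $\delta=1-\gamma\in[0,1]$. If $\delta=1$, forecasts never change, and optimality fails on the dense open set where $m_\mu\ne p$. If $\delta=0$, the rule is Bayes' rule, which Theorem \ref{conseq} excludes.
\end{proof}

\subsection{Proof of Theorem \ref{conseq}}

\begin{proof}
Let $O\subseteq\Theta$ be nonempty and open. Call $(\mu,p)$ an \emph{$O$-pair} if $p$ is strictly positive and the support of $\mu$ consists of one strictly positive hypothesis $q\in O$ together with finitely many hypotheses of finite support. Such a prior belongs to $\PP$. The $O$-pairs are dense, because strictly positive hypotheses and finitely supported hypotheses are both dense in $\Theta$ and the mass on $q$ can be arbitrarily small.

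At an $O$-pair, a signal that refutes every hypothesis in $\supp\mu$ except $q$ almost surely occurs. From then on $\mu_t(\{q\})=1$ by Consequentialism, so $\bar\mu_n(O)\to1$. For each history, $\bar\mu_n(O)$ is lower semicontinuous in $\mu$, since the procedure is continuous and $O$ is open. By Lemma \ref{baire}, for each $k$ there is a dense $G_\delta$ set of pairs at which, almost surely, $\bar\mu_n(O)>1-1/k$ infinitely often. Intersect these sets over $k$ and over a countable base of sets $O$, and restrict to priors of full support. This proves the first claim.

Taking $O$ to be a small ball around some $q\neq p$ shows that the forecast $\avg m_t$ of $\bar\mu_n$ does not converge to $p$. The second claim follows from Lemma \ref{payoff}.
\end{proof}

\subsection{Proof of Proposition \ref{dates}}

\begin{proof}
(i) Put $\gamma=1-\delta$. Since $H^2\le K$, we have $p\in\supp\mu$. Hence $m_t(y)>0$ whenever $p(y)>0$, and $\avg\|m_t-p\|\to0$ almost surely by Theorem \ref{main}.

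By concavity, the density $L_n$ of $\mu_n$ satisfies $\log L_n(\theta)\ge\gamma\sum_{t<n}\log(\theta(y_{t+1})/m_t(y_{t+1}))$. By the strong law and Fubini's theorem, almost surely, $\avg\log(\theta(y_{t+1})/p(y_{t+1}))\to-K(p,\theta)$ for $\mu$-almost every $\theta$ with $K(p,\theta)<\infty$. Combine these facts with \eqref{subexp} at hypotheses with $K(p,\theta)<\epsilon$, and let $\epsilon\to0$. This gives
\begin{equation}\label{denominator}
\liminf_n\avg\log\frac{m_t(y_{t+1})}{p(y_{t+1})}\ge0\quad\text{almost surely.}
\end{equation}

Fix a signal $x$ and $\eta>0$, and let $E=\{\theta:\theta(x)\le p(x)-\eta\}$. By \eqref{coord}, it suffices to show that $\mu_n(E)\to0$, and we may assume $\mu(E)>0$. Let $g_t=\delta m_t+\gamma\int\theta\,\mu_t(d\theta\mid E)\in\Theta$. Then
\[\mu_{t+1}(E)=\mu_t(E)\frac{g_t(y_{t+1})}{m_t(y_{t+1})},\qquad \|g_t-p\|\ge\gamma\eta-\|m_t-p\|.\]
The inequality gives $\liminf_n\avg H^2(p,g_t)\ge\gamma^2\eta^2$. Since $\E_t\sqrt{g_t(y_{t+1})/p(y_{t+1})}=1-H^2(p,g_t)/2$, the process
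\[\prod_{t<n}\sqrt{g_t(y_{t+1})/p(y_{t+1})}\;e^{H^2(p,g_t)/2}\]
is a nonnegative supermartingale, so its paths are almost surely bounded. Hence $\limsup_n\avg\log(g_t(y_{t+1})/p(y_{t+1}))\le-\gamma^2\eta^2$. With \eqref{denominator}, this yields $\limsup_n\frac1n\log\mu_n(E)\le-\gamma^2\eta^2$.

(ii) At an $O$-pair, signals that refute every hypothesis except $q$ occur infinitely often, and after each of them $\mu_t(O)\ge1-\delta$. Apply Lemma \ref{baire} to $V_n=\mu_n(O)$ with thresholds $1-\delta-1/k$, and intersect as in the proof of Theorem \ref{conseq}.
\end{proof}

\subsection{Proof of Theorem \ref{source}}

\begin{proof}
Let $\gamma(y)=1-\delta(y)$, $\bar\gamma=\sum_y\gamma(y)p(y)$ and $\delta_0=\inf_y\delta(y)\in(0,1)$. In Lemma \ref{growth} we then have $\pi_t=p^*$ and $q_t^\theta=\theta$. For each $\epsilon>0$, the open set $\{\theta:H^2(p^*,\theta)<\epsilon\}$ has positive prior probability. So part (i) of that lemma gives $\limsup_n\avg H^2(p^*,m_t)\le\kappa\epsilon$ almost surely. Writing $d_t=\|m_t-p^*\|$ and letting $\epsilon\to0$, we obtain $\avg d_t\to0$. By \eqref{lln}, also $\avg\E_td_{t+1}\to0$.

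Fix a signal $x$, and let $\beta_t$ be the function of Lemma \ref{variance} for the belief $\mu_t$. The rule gives $m_{t+1}(x)-m_t(x)=\gamma(y_{t+1})(\beta_t(y_{t+1})-m_t(x))$. Therefore
\[\sum_yp^*(y)|\beta_t(y)-m_t(x)|=\frac{\E_t|m_{t+1}(x)-m_t(x)|}{\bar\gamma}\le\frac{d_t+\E_td_{t+1}}{\bar\gamma}.\]
Apply Lemma \ref{variance} with $\pi=p^*$ and $b=m_t(x)$, and average over $t$. This shows that $\int(\theta(x)-p^*(x))^2\,\bar\mu_n(d\theta)\to0$ almost surely for every $x$. The result follows from \eqref{coord}.
\end{proof}

\subsection{Proof of Theorem \ref{bound}}

\begin{proof}
Apply Lemma \ref{growth} with $\delta_0=\delta$ and $\gamma\equiv1-\delta$. Then $\pi_t=p_t$ and $\bar\gamma_t=1-\delta$. Dividing its two conclusions by $1-\delta$, and bounding the average over $U$ by the supremum, gives (i) and (ii).
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

\begin{proof}
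Choose $M\in(1,\log(1/\delta))$ with $(\sqrt M-1)^2>k$. Let $p$, $\theta$ and $\theta'$ give signal $2$ the probabilities $\epsilon$, $0$ and $M\epsilon$, and give the rest to signal $1$. Signal $2$ multiplies the odds of $\theta$ against $\theta'$ by at most $\delta$, and signal $1$ multiplies them by at most $1/(1-M\epsilon)$. By the strong law, the exponential growth rate of the odds is at most
\[\epsilon\log\delta-(1-\epsilon)\log(1-M\epsilon)=\epsilon\big(M-\log(1/\delta)\big)+O(\epsilon^2).\]
This is negative for small $\epsilon$, and then $m_t\to\theta'$ almost surely. Finally, $H^2(p,\theta)=\epsilon+O(\epsilon^2)$ and $H^2(p,\theta')=(\sqrt M-1)^2\epsilon+O(\epsilon^2)$, so any sufficiently small $\epsilon$ works.
\end{proof}

\subsection{Proof of Proposition \ref{fade}}

\begin{proof}
The procedure is continuous, since by Lemma \ref{form} each step maps $\PP$ continuously into $\PP$. The proof of Theorem \ref{conseq} used Consequentialism only to show that $\bar\mu_n(O)\to1$ at $O$-pairs. Fix such a pair, and let $F\subset Y$ be a nonempty finite set containing the supports of the hypotheses other than $q$. Apply \eqref{odds} with $\theta'=q$ and with $\theta$ equal to the current conditional mean of the other hypotheses. A signal in $F$ multiplies the odds against $q$ by at most $M=\max_{y\in F}1/q(y)$, and a signal outside $F$ multiplies them by at most $\delta_t$. For every $\epsilon\in(0,1)$, their exponential growth rate is thus almost surely at most $\log M+p(Y\setminus F)\log\epsilon$. This is negative for small $\epsilon$, so $\mu_t(\{q\})\to1$.
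\end{proof}

\subsection{Proof of Theorem \ref{network}}

\begin{proof}
Let $v$ be the strictly positive probability vector with $vA=v$. Irreducibility and $N\ge2$ give $\bar a=\max_ia_{ii}<1$. Put
\[\delta_0=\frac{1-\bar a}{1+1/\min_iv_i},\qquad\gamma_0=1-\delta_0,\]
and let $\kappa$ and $w$ correspond to $\delta_0$. Write $m_{i,t}=\int\theta_i\,d\mu_{i,t}$.

\medskip\noindent\textbf{Step 1: A quantity that is updated conservatively.} Fix $\epsilon>0$ and let $U=\{\theta:H^2(p_i,\theta_i)<\epsilon\text{ for all }i\}$. At date $t$, put
\[u_i=\mu_{i,t}(U),\qquad\bar u=\sum_iv_iu_i,\qquad z_i=u_i+\bar u,\]
and mark values at date $t+1$ with primes. Let $q_i=\int\theta_i\,\mu_{i,t}(d\theta\mid U)$ if $u_i>0$, and $q_i=p_i$ otherwise. By convexity, $H^2(p_i,q_i)\le\epsilon$. With $y=y_{i,t+1}$, let
\[r_i=\frac{q_i(y)}{m_{i,t}(y)},\qquad W_i=w\Big(\frac{m_{i,t}(y)}{p_i(y)},\frac{q_i(y)}{p_i(y)}\Big),\]
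where $r_i=1$ if $m_{i,t}(y)=0$. If $u_i>0$, then $m_{i,t}(y)=0$ implies $q_i(y)=0$. So Lemma \ref{onestep}(i) and $w(0,0)<0$ give $\log(1+\gamma_0(r_i-1))\ge\gamma_0W_i$ whenever $u_i>0$.

Rule \eqref{netrule} reads $u_i'=(Au)_i+a_{ii}u_i(r_i-1)$. Hence
\[\bar u'=\bar u+\sum_jv_ja_{jj}u_j(r_j-1)\ge(1-\bar a)\bar u.\]
As $\bar u>0$ at date $0$, it is always positive. Adding the two recursions,
\[z_i'=(Az)_i\Big[1+\sum_jc_{ij}(r_j-1)\Big],\qquad c_{ij}=\frac{(1_{\{i=j\}}+v_j)a_{jj}u_j}{(Az)_i}.\]
Because $a_{ii}u_i\le(Au)_i\le\bar u/\min_jv_j$, we have $1-\sum_jc_{ij}\ge(1-\bar a)\bar u/(Az)_i\ge\delta_0$. The bracket is therefore a convex combination of the numbers $1+\gamma_0(r_j-1)$, with weights $c_{ij}/\gamma_0$, and the number $1$. By concavity,
\begin{equation}\label{netstep}
\log z_i'\ge\log(Az)_i+\sum_jc_{ij}W_j.
\end{equation}

\noindent\textbf{Step 2: Forecasts.} Let $G=\sum_iv_i\log z_i$, which is finite and at most $\log2$. Let $C_j=\sum_iv_ic_{ij}$, so that $\sum_jC_j\le1$, and let
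\[J=\sum_iv_i\Big[\log(Az)_i-\sum_ja_{ij}\log z_j\Big]\ge0.\]
By \eqref{netstep} and $vA=v$, we have $G'-G\ge J+\sum_jC_jW_j$.

Both $J$ and $C_j$ are continuous functions of $u\in\R^N_+\setminus\{0\}$ that are homogeneous of degree zero. If $J=0$, then strict concavity and $a_{ii}>0$ imply $z_i=z_j$ whenever $a_{ij}>0$. By irreducibility $u$ is then a positive constant vector, so every $C_j$ is positive. By compactness of the simplex, there is $c>0$, depending only on $A$, such that $J/2+C_i\ge c$ for all $i$ and $u$. Using Lemma \ref{onestep}(ii) and $H^2\le2$, for every $i$,
\[J+\sum_jC_j\E_tW_j\ge J+C_iH^2(p_i,m_{i,t})-\kappa\epsilon\ge cH^2(p_i,m_{i,t})-\kappa\epsilon.\]
Sum over $t$ and apply \eqref{lln} to $\sum_jC_jW_j$. Since $G$ is bounded above, $\limsup_n\avg H^2(p_i,m_{i,t})\le\kappa\epsilon/c$ almost surely. Neither $\kappa$ nor $c$ depends on $\epsilon$. So $d_{i,t}=\|m_{i,t}-p_i\|$ satisfies $\avg d_{i,t}\to0$, and by \eqref{lln} also $\avg\E_td_{i,t+1}\to0$.

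\medskip\noindent\textbf{Step 3: Beliefs.} Fix an agent $i$ and a signal $x$. Let $\beta_t$ be the function of Lemma \ref{variance} for the marginal of $\mu_{i,t}$ on $\theta_i$. By \eqref{netrule}, $m_{i,t+1}(x)-p_i(x)=a_{ii}(\beta_t(y_{i,t+1})-b_t)$ for a number $b_t$ that is known at date $t$. The lemma gives
\[\int(\theta_i(x)-p_i(x))^2\,d\mu_{i,t}\le2d_{i,t}+\frac{\E_td_{i,t+1}}{a_{ii}}.\]
Step 2 and \eqref{coord} now prove the theorem for $j=i$. For $j\ne i$, choose distinct agents $i=i_0,i_1,\ldots,i_k=j$ with $\lambda=a_{i_0i_1}\cdots a_{i_{k-1}i_k}>0$. Iterating \eqref{netrule} gives $\mu_{i,t+k}\ge\lambda\mu_{j,t}$. Hence
\[\int\|\theta_i-p_i\|\,d\mu_{j,t}\le\frac1\lambda\int\|\theta_i-p_i\|\,d\mu_{i,t+k},\]
and the claim for $j$ follows from the claim for $i$.
\end{proof}

\end{document}
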